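\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Universal and Non-Universal States of the Harmonically Trapped Four-Boson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four identical bosons with zero-range interactions in a spherically symmetric harmonic trap are treated analytically. For natural parity and infinite scattering length, all non-universal hyperangular eigenvalues $s^2$ of a given symmetry follow from one monotonic function, and the associated three-body contacts obey an exact sum rule. Strongly non-universal channels, which dominate the low-lying $0^+$ spectrum, therefore make up a fraction of the interacting channels that falls at least as fast as $s^{-2}$. The $0^+$ states that do not feel the interaction are counted exactly; the lowest three have energy $33\hbar\omega/2$. For unnatural parity, every eigenstate is independent of the three-body parameter at every scattering length. At unitarity, the lowest $4^-$ energy lies between $8.240\hbar\omega$ and $8.254\hbar\omega$ and the lowest $5^+$ energy between $9.394\hbar\omega$ and $9.404\hbar\omega$. At large angular momentum, infinitely many exponents $s$ are obtained with exponentially small error.
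\end{abstract}
\maketitle

\section{Introduction}

Two-component fermions with infinite $s$-wave scattering length $a_s$ have no interaction length scale. In an isotropic harmonic trap with angular frequency $\omega$, their relative energies take the form $(2q+s+1)\hbar\omega$, where $q=0,1,\dots$ and $s^2$ is an eigenvalue of a hyperangular equation~\cite{WCpra}. Identical bosons need an additional three-body parameter because of the Efimov effect~\cite{efimov}. For three bosons, this parameter enters a single hyperangular channel. All other channels are universal, and their exponents $s$ are known~\cite{efimov,jonsell,WCprl}.

Knowledge of the four-boson system comes mostly from numerical work. In free space, two tetramers are attached to each Efimov trimer, and the hyperspherical potential curves repeat from one trimer to the next~\cite{platter,stecher}. In a trap, T\"olle, Hammer, and Metsch found Efimov-like, universal, and non-interacting $0^+$ levels in a truncated oscillator basis~\cite{toelle}. Blume, Sze, and Bohn~\cite{BSB} calculated the lowest 26 $0^+$ states at unitarity for finite-range potentials. According to the size of the three-body contact, they labeled them universal, quasi-universal, or strongly non-universal, the last class being the largest. They noted that the zero-range hyperangular equation had not been solved and that its exponents were unknown for more than three bosons.

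The present work studies this classification directly in the zero-range model, for every relative angular momentum $L$ and parity $\Pi$. For natural parity, $\Pi=(-1)^L$, we derive a sum rule that limits the number of strongly non-universal channels [Eqs.~(\ref{sumrule}) and (\ref{fraction})]. For $0^+$ symmetry, we find all exponents that belong to non-interacting states, with their multiplicities [Eq.~(\ref{gn})]. For unnatural parity, where all states turn out to be exactly universal, we obtain two-sided bounds on exponents of interacting states [Eq.~(\ref{numbers})] and their large-$L$ limit [Eq.~(\ref{yrast})]. To our knowledge, these are the first such results for four bosons. Unnatural-parity states of four fermions were studied in Refs.~\cite{CMP,rakshit}, and the stability of three bosons with nonzero angular momentum was proved in Ref.~\cite{basti}.

Section~\ref{sec2} defines the model. Section~\ref{sec3} derives the three-body inequalities needed later. Section~\ref{sec4} contains the four-body results, and Sec.~\ref{sec5} concludes.

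\section{System Hamiltonian}
\label{sec2}

\subsection{Zero-Range Interaction Model}

We set $\hbar=m=\omega=1$, where $m$ is the atom mass, and remove the center of mass. With the Jacobi vectors
\begin{gather}
\vec\rho_1=\frac{\vec r_1-\vec r_2}{\sqrt2},\qquad
\vec\rho_2=\frac{2\vec r_3-\vec r_1-\vec r_2}{\sqrt6},\nonumber\\
\vec\rho_3=\frac{3\vec r_4-\vec r_1-\vec r_2-\vec r_3}{\sqrt{12}},
\end{gather}
the non-interacting Hamiltonian is $H_0=\sum_j(-\nabla_j^2+\rho_j^2)/2$. The three- and four-body hyperradii are given by $R_3^2=\rho_1^2+\rho_2^2$ and $R^2=R_3^2+\rho_3^2$.

The symmetric wave function obeys, for $\rho_1\to0$,
\begin{equation}
\label{BP}
\Psi=\left(\frac1{\rho_1}-\frac{\sqrt2}{a_s}\right)A(\vec\rho_2,\vec\rho_3)+o(1),
\end{equation}
and, for $R_3\to0$,
\begin{equation}
\label{3bc}
\Psi\simeq R_3^{-2}\sin[s_0\ln(\kappa R_3)]\,\Phi_0\,B(\vec\rho_3).
\end{equation}
Here, $s_0=1.00624\dots$, $\Phi_0$ is the hyperangular function of the Efimov channel, and $\kappa$ is proportional to the binding momentum of a trimer. There is no four-body force. In particular, two disjoint pairs in simultaneous contact are treated as independent two-body problems. This is model~III of Ref.~\cite{BSB}. The three-body contact, $C_3=-\frac12\partial E/\partial\ln\kappa$, is proportional to $\int|B|^2$~\cite{WCbosons}.

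The function $\Phi_0$ is invariant under rotations and inversion, so $B$ carries the quantum numbers $L^\Pi$ of $\Psi$. A function of one vector always has natural parity. Hence
\begin{equation}
\label{selection}
B\equiv0\quad\text{if}\quad\Pi=(-1)^{L+1}.
\end{equation}

At unitarity, the universal states have the separable form~\cite{WCpra,BSB}
\begin{equation}
\label{sep}
\Psi=R^{s-7/2}L_q^s(R^2)e^{-R^2/2}\phi,\qquad E=2q+s+1.
\end{equation}
The hyperangular function $\phi$ has $B=0$ and solves $\mathcal L\phi=s^2\phi$. Here, $\mathcal L=\Lambda^2+49/4$, and $-\Lambda^2$ is the Laplacian on the unit sphere in nine dimensions.

\subsection{Equation for the Contact Amplitude}
\label{sec2b}

Consider an unnatural-parity sector with $L\ge1$. (For $0^-$, the amplitude $A$ vanishes, since two vectors cannot form a pseudoscalar.) The spectrum of $H_0$ in this sector lies at or above $L+11/2$. For $E$ below this value, let $G_EA$ be the symmetric solution of $(H_0-E)\Psi=2\pi\sum\delta(\vec\rho_1)A$, where the sum runs over the six pairs. The amplitude is even under the exchange $P$ of atoms 3 and 4.

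As $\rho_1\to0$, the pair (12) contributes $A/\rho_1-DA$ to $G_EA$, where~\cite{busch}
\begin{equation}
D=\frac{2\,\Gamma(3/4-e/2)}{\Gamma(1/4-e/2)}
\end{equation}
and $e$ is $E$ minus the oscillator Hamiltonian of $\vec\rho_2$ and $\vec\rho_3$. The pairs (13) and (23) each contribute $WA$, with $W$ given in Sec.~\ref{sec3}. The pairs (14) and (24) each contribute $PWPA$.

The pair (34) contributes nothing. Its term at $\rho_1=0$ involves only the average of its amplitude over the direction of $\vec\rho_1$. This average depends on the direction of a single vector and so cannot have unnatural parity.

Equation~(\ref{BP}) thus becomes $M(E)A=\sqrt2A/a_s$, where
\begin{equation}
\label{M}
\langle A|M|A\rangle=\langle A|D-4W|A\rangle\quad\text{for}\quad PA=A.
\end{equation}
As in Refs.~\cite{DFT,basti}, the Hamiltonian $H$ is defined on functions $\Psi=\Psi_{\rm reg}+G_EA$ by
\begin{align}
\label{form}
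\langle\Psi|H-E|\Psi\rangle={}&\langle\Psi_{\rm reg}|H_0-E|\Psi_{\rm reg}\rangle\nonumber\\
&+12\pi\langle A|M(E)-\sqrt2/a_s|A\rangle .
\end{align}
Suppose that, for some $E$, the operator $M-\sqrt2/a_s$ lies between two positive multiples of $D$. The two terms then control $\Psi_{\rm reg}$ and $A$ separately, so the form is closed and bounded below. The spectrum is discrete because $H_0$ and $D$ have compact inverses. Since the first term is positive, the number of levels below any $E<L+11/2$ equals the number of negative eigenvalues of $M(E)-\sqrt2/a_s$.

\section{$N=3$ System}
\label{sec3}

The operators $D$ and $W$ leave the oscillator state of $\vec\rho_3$ unchanged. They are therefore three-body operators at an energy $\epsilon$, equal to $E$ minus the energy of that state. They also conserve the angular momentum $\ell$ of $\vec\rho_2$. We take $\ell\ge1$ and define
\begin{equation}
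\eta=\frac{\ell+3-\epsilon}{2},\qquad\alpha=\eta-\frac12,\qquad\gamma=\ell+\frac32 .
\end{equation}
Throughout, $\eta>1/2$. In the radial oscillator basis $|k\rangle$, with positive Laguerre polynomials at the origin, $D$ is diagonal:
\begin{equation}
D_k=2\,\Gamma(k+\eta)/\Gamma(k+\alpha).
\end{equation}

Evaluating the oscillator propagator between two contact planes gives the kernel of $W$,
\begin{equation}
2\pi\int_0^\infty\frac{d\tau\,e^{\epsilon\tau}}{(2\pi\sinh\tau)^3}
\exp\left[-\frac{(\rho^2+\rho'^2)\cosh\tau+\vec\rho\cdot\vec\rho\,'}{2\sinh\tau}\right].
\end{equation}
Set $v=e^{-2\tau}$ and $\beta=3v/(4-v)$. A Gaussian integration yields the matrix element between unnormalized coherent states $\vec z$ and $\vec z\,'$,
\begin{equation}
\int_0^1\frac{dv\,v^{(1-\epsilon)/2}}{\sqrt\pi\,(1-v/4)^{3/2}}\,
e^{-[\beta(z^2+z'^2)+\sqrt v(1-\beta)\vec z\cdot\vec z\,']/2}.
\end{equation}
In the partial wave $\ell$, this means $W=(-1/2)^\ell\,T$ with
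\begin{equation}
T=\int_0^1\frac{dv\,v^{\eta-1}(1-\beta)^\ell}{\sqrt\pi\,(1-v/4)^{3/2}}\,
e^{\beta K_+}\left[\frac{v(1-\beta)^2}{4}\right]^{\hat k}e^{\beta K_+^\dagger},
\end{equation}
where $K_+|k\rangle=\sqrt{(k+1)(k+\gamma)}\,|k+1\rangle$ and $\hat k|k\rangle=k|k\rangle$. Thus $T$ is a positive operator with positive matrix elements. It decreases with $\eta$, whereas $D$ increases.

Using $\beta$ as the integration variable and writing $(x)_k=\Gamma(x+k)/\Gamma(x)$, we obtain
\begin{equation}
\label{Tk0}
T_{k0}=\sqrt{\frac{(\gamma)_k}{\pi\,k!}}\left(\frac43\right)^{\eta}
\int_0^1 d\beta\,\frac{\beta^{\eta+k-1}(1-\beta)^\ell}{(1+\beta/3)^{\alpha}} .
\end{equation}
In particular, $t_\ell\equiv T_{00}$ is
\begin{equation}
\label{tl}
t_\ell=\frac{(4/3)^\eta\,\ell!}{\sqrt\pi\,(\eta)_{\ell+1}}\;
{}_2F_1(\alpha,\eta;\eta+\ell+1;-\tfrac13).
\end{equation}

To bound $T$, we use the separable three-body solutions~\cite{efimov,WCprl}. For any $0<s<\ell+1$, a single Faddeev component solves the oscillator equation at $\epsilon=2q+s+1$ with the source amplitude $h\propto\rho^{s-1}L_q^s(\rho^2)e^{-\rho^2/2}$. Its regular part on its own contact plane is $-Dh$, and its value on another contact plane is $Wh$. By separability, both are multiples of $h/\rho$, with coefficients that depend only on $\ell$ and $s$. Hence $Th=\mu Dh$, with $\mu$ independent of $q$.

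For $q=0$, we have $s=\ell+2-2\eta$. The Laguerre expansion of a power gives $h_k=(\alpha)_k/\sqrt{k!\,(\gamma)_k}$, and the $k=0$ row of $Th=\mu Dh$ gives
\begin{equation}
\label{mu}
\mu_\ell(\eta)=\frac{(4/3)^\eta}{\sqrt\pi\,D_0}\int_0^1d\beta\,
\frac{\beta^{\eta-1}(1-\beta)^{\ell-\alpha}}{(1+\beta/3)^{\alpha}} .
\end{equation}
As a check, the three-boson condition $D=2W$ for $\ell=2$ reads $\mu_2=2$. Its root is $\eta_*=0.58833$, which reproduces the known exponent $s_*=2.8233$~\cite{WCprl}.

The Schur test states that a symmetric matrix with non-negative entries satisfies $T\le\mathrm{diag}(d_k)$ if $(Th)_k\le d_kh_k$ for some positive vector $h$. Therefore
\begin{equation}
\label{schur}
0\le T\le\mu_\ell(\eta)\,D ,
\end{equation}
with equality on $h$. By monotonicity, the bound with this constant remains valid at all larger $\eta$, and $\mu_\ell$ decreases with $\eta$. Replacing the denominator in the integrand of Eq.~(\ref{mu}) by 1 gives
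\begin{gather}
\mu_\ell(1)\le4/(6\ell+3),\nonumber\\
\mu_\ell(2/3)<0.99,\quad\mu_\ell(3/2)<0.131\quad(\ell\ge2).
\label{muvalues}
\end{gather}

We need two sharper estimates for the radial excitations, valid for $1/2<\eta\le2/3$. Because $(1+\beta/3)^{-\alpha}$ decreases with $\beta$, Eq.~(\ref{Tk0}) implies
\begin{equation}
\label{Tbound}
T_{k0}\le t_\ell\sqrt{\frac{(\gamma)_k}{k!}}\,\frac{(\eta)_k}{(\eta+\ell+1)_k}\le\frac{t_\ell}{D_0}D_kh_k .
\end{equation}
Multiplying these two bounds and using $(\eta)_k/k!\le\eta$ for $k\ge1$ gives the first estimate,
\begin{equation}
\label{second}
\sum_{k\ge1}\frac{T_{k0}^2}{D_k}\le\frac{\eta\,t_\ell^2}{D_0}\sum_{k\ge1}\frac{(\alpha)_k}{(\eta+\ell+1)_k}
=\frac{\eta\alpha\,t_\ell^2}{(\ell+\frac12)D_0}.
\end{equation}

The second estimate concerns $\ell\ge2$ and the projector $Q$ onto $k\ge1$. The $q=1$ solution has $s=\ell-2\eta$, ratio $\mu_\ell(\eta+1)$, and components
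\begin{equation}
h'_k=(k-k_0)h_k,\qquad k_0=\frac{\alpha\eta}{\ell+1-2\eta}\le\frac1{15}.
\end{equation}
These are positive for $k\ge1$. For such $k$, Eq.~(\ref{Tbound}) yields
\begin{equation}
\frac{(TQh')_k}{D_kh'_k}\le\mu_\ell(\eta+1)+\frac{k_0\,t_\ell}{(1-k_0)D_0}.
\end{equation}
In the stated range, $k_0/D_0\le0.206\,\eta$ and $\eta\,t_\ell\le0.35$, so the right-hand side is below $0.131+0.078$. The Schur test then gives
\begin{equation}
\label{QTQ}
QTQ\le QDQ/4\qquad(\ell\ge2).
\end{equation}

\section{$N=4$ System}
\label{sec4}

\subsection{Natural Parity: Sum Rule for the Three-Body Contact}
\label{sec4a}

We begin with the hyperangular problem at unitarity and fixed $R$, for given $L$ and $M_L$. Its eigenfunctions are called channels. Write $R_3=R\sin\sigma$. The cap $\sigma<\sigma_0=\pi/6$ contains no point at which atom 4 touches another atom, and it is disjoint from the caps of the other three triples.

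Inside the cap, the problem separates. Expand $\phi\sin^{5/2}\!\sigma\cos\sigma$ in three-boson hyperangular eigenfunctions $\Phi_j$, with exponents $p_j$, coupled to spherical harmonics $Y_{\ell'}(\hat\rho_3)$. Each coefficient obeys
\begin{equation}
\label{cap}
-f''+\left[\frac{p_j^2-1/4}{\sin^2\sigma}+\frac{\ell'(\ell'+1)}{\cos^2\sigma}\right]f=s^2f .
\end{equation}
All $p_j$ other than $p_0=is_0$ are real and larger than 2~\cite{efimov,WCprl}, and need no boundary condition. The Efimov function $\Phi_0$ occurs exactly once, with $\ell'=L$. For its coefficient, Eq.~(\ref{3bc}) reads
\begin{equation}
\label{theta}
f_0\simeq b\sqrt\sigma\,\sin(s_0\ln\sigma+\theta),\qquad\theta=s_0\ln(\kappa R).
\end{equation}
The three-body condition thus acts on a single number $b$.

The resulting operator $\mathcal L_\theta$ is self-adjoint and has a discrete spectrum. To see this, impose temporarily $f_0(\sigma_0/2)=0$. This splits off a one-dimensional problem on $(0,\sigma_0/2)$ with a limit-circle endpoint, whose spectrum is discrete. For the remainder, use a smooth symmetric partition of unity, which changes the quadratic form by a bounded term~\cite{CFKS}. In the caps, the form is a sum of one-dimensional forms whose potentials are bounded below and grow with $j$. Every other patch contains at most one pair or two disjoint pairs in contact, and there the form is that of two-body problems in separate variables. The remainder is therefore bounded below and has a compact resolvent. Lifting the temporary condition changes the resolvent by an operator of rank one.

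Let $\phi$ and $\tilde\phi$ be real solutions with eigenvalues $\lambda$ and $\tilde\lambda$, where $\lambda=s^2$, and with phases $\theta$ and $\tilde\theta$. In Green's identity, only the Efimov components of the four caps contribute a boundary term:
\begin{equation}
\label{green}
(\lambda-\tilde\lambda)\langle\tilde\phi|\phi\rangle=4s_0\,b\,\tilde b\,\sin(\tilde\theta-\theta).
\end{equation}
Eigenfunctions with $b=0$ are eigenfunctions for every $\theta$. They are the universal channels, and we now work in their orthogonal complement.

Every real $\lambda$ has a solution with $b\ne0$. Indeed, choose a phase $\theta_0$. If $\lambda$ is an eigenvalue of $\mathcal L_{\theta_0}$ in the complement, there is nothing to show. Otherwise, take a function $g$ that lies in the Efimov component of the caps and solves Eq.~(\ref{cap}) near $\sigma=0$ with phase $\theta_0+\pi/2$. Then
\begin{equation}
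\phi=g-(\mathcal L_{\theta_0}-\lambda)^{-1}(\mathcal L-\lambda)g
\end{equation}
is the required solution, and it is analytic in $\lambda$.

By Eq.~(\ref{green}), the phase of this solution is unique modulo $\pi$. Two solutions with the same $\lambda$ therefore have a combination with $b=0$, which must vanish in the complement. Calling the phase $\theta_L(\lambda)$ and letting $\tilde\lambda\to\lambda$, we find
\begin{equation}
\frac{d\theta_L}{d\lambda}=-\frac{\langle\phi|\phi\rangle}{4s_0b^2}<0 .
\end{equation}
The non-universal eigenvalues at hyperradius $R$ are thus simple, and they are precisely the roots of
\begin{equation}
\label{quant}
\theta_L(s^2)=s_0\ln(\kappa R)\pmod\pi .
\end{equation}
All non-universal potential curves of a given $L$ derive from this one function, and they never cross each other. When $\kappa R$ grows by the factor $e^{\pi/s_0}$, every real value of $s^2$ is passed exactly once.

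For a channel with $s_\nu>0$, define the channel contact
\begin{equation}
c_\nu=-\frac12\frac{\partial s_\nu}{\partial\ln\kappa}\ge0 .
\end{equation}
It vanishes if and only if the channel is universal. Let an overbar denote the average over one period of $\theta$, and let $I$ be an interval of positive $s$ with length $|I|$. Changing the integration variable from $\theta$ to $s$ on each branch of Eq.~(\ref{quant}) gives the sum rule
\begin{equation}
\label{sumrule}
\overline{\sum_{s_\nu\in I}c_\nu}=\frac{s_0}{2\pi}|I|\approx0.160\,|I| .
\end{equation}
It holds for every $I$ and every natural-parity sector. It is an instance of spectral averaging for rank-one perturbations~\cite{simon}.

Consequently, at most $s_0|I|/(2\pi c)$ channels in $I$ have $c_\nu>c$, on average. For the threshold $c=0.1$ used in Ref.~\cite{BSB}, this allows $1.6$ strongly non-universal channels per unit of $s$, however dense the spectrum is.

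If channel couplings and the variation of $s_\nu$ over the wave function are neglected, $c_\nu$ is the contact $C_3$ of the trapped states in that channel. This approximation enters none of our derivations, but it permits a comparison. In Table~II of Ref.~\cite{BSB}, the lowest states of the families $\nu=1,\dots,10$ span $6.66$ units of energy. Their contacts add up to $1.42$, or to $1.10$ without $\nu=1$. The corresponding ratios, $0.21$ and $0.17$, refer to one value of $\kappa$ and a finite range, yet they are close to Eq.~(\ref{sumrule}).

\subsection{Counting the $0^+$ Channels}

A symmetric harmonic polynomial that vanishes at $\rho_1=0$ gives states of the form~(\ref{sep}) that are eigenstates for all $a_s$ and $\kappa$. Every non-interacting eigenstate is a combination of such states. For $0^+$ symmetry the degree is $2n$, so that
\begin{equation}
s=2n+7/2,\qquad E=2n+2q+9/2 .
\end{equation}
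We now determine the number $g_n$ of these polynomials.

The $0^+$ polynomials are the polynomials in the six squared distances. Averaging over the 24 permutations shows that the number $d_n$ of symmetric harmonic ones is generated by
\begin{align}
\sum_nd_nz^n=\frac{1-z}{24}\bigg[&\frac1{(1-z)^6}+\frac9{(1-z)^2(1-z^2)^2}\nonumber\\
+{}&\frac8{(1-z^3)^2}+\frac6{(1-z^2)(1-z^4)}\bigg].
\end{align}

A harmonic polynomial vanishes at $\rho_1=0$ if and only if its average over $\hat\rho_1$ vanishes, because Laplace's equation fixes this average from its value at $\rho_1=0$. The average is an orthogonal projection. Hence $g_n=d_n-r_n$, where $r_n$ is the dimension of the space obtained by symmetrizing the $\hat\rho_1$-independent harmonics. To find $r_n$, we identify harmonic polynomials with polynomials modulo $R^2$. This identification commutes with averaging and with permutations.

Introduce
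\begin{align}
\vec X&=(\vec r_1-\vec r_2+\vec r_3-\vec r_4)/2,\nonumber\\
\vec Y&=(\vec r_1-\vec r_2-\vec r_3+\vec r_4)/2,\\
\vec Z&=(\vec r_1+\vec r_2-\vec r_3-\vec r_4)/2.\nonumber
\end{align}
Permutations of the atoms permute these vectors and change an even number of signs. Let $(u_1,u_2,u_3)=(X^2,Y^2,Z^2)$ and $(w_1,w_2,w_3)=(\vec Y\cdot\vec Z,\vec Z\cdot\vec X,\vec X\cdot\vec Y)$. Modulo $R^2$, the only relation among them is $u_1+u_2+u_3=0$.

Since $\vec\rho_1=(\vec X+\vec Y)/\sqrt2$, a polynomial that is independent of $\hat\rho_1$ and even under $P$ has the form
\begin{equation}
\sum_{j=0}^nu_3^j\,F_j(w_3,w_1-w_2),
\end{equation}
with $F_j$ homogeneous of degree $n-j$ and even in its second argument. Symmetrizing it gives, up to a constant,
\begin{equation}
\label{symm}
\sum_{j=0}^n\left(u_1^jS_j^{(1)}+u_2^jS_j^{(2)}+u_3^jS_j^{(3)}\right).
\end{equation}
Here, $S_j^{(3)}=F_j(w_3,w_1-w_2)+F_j(-w_3,w_1+w_2)$, and $S_j^{(1)}$ and $S_j^{(2)}$ are its cyclic images.

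The polynomial $S_j^{(3)}$ is invariant under two sign changes and is annihilated by $\partial_{w_1}^2-\partial_{w_2}^2$. By d'Alembert's formula, every polynomial with these properties arises in this way. The possible $S_j^{(3)}$ of degree $J=n-j$ are therefore
\begin{equation}
S_j^{(3)}=\sum\chi(k_3)\,\frac{w_1^{k_1}w_2^{k_2}w_3^{k_3}}{k_1!\,k_2!\,k_3!},
\end{equation}
where $\chi$ is arbitrary and the sum runs over triples of equal parity with $k_1+k_2+k_3=J$. They form a space of dimension $J/2+1$ for even $J$ and $(J-1)/2$ for odd $J$. These dimensions add up to $\lceil(n+1)^2/4\rceil$ for $0\le J\le n$.

It remains to find when Eq.~(\ref{symm}) vanishes. Terms with different $j$ are independent.
\begin{itemize}
\item For $j\ge2$, the powers $u_1^j$, $u_2^j$, and $(u_1+u_2)^j$ are linearly independent, so $\chi=0$.
\item For $j=1$, we need $\chi(k_1)=\chi(k_2)=\chi(k_3)$ for all triples, so $\chi$ is constant. This gives one relation for each $n\ge1$ except $n=2$, for which no triple exists.
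\item For $j=0$, we need $\chi(k_1)+\chi(k_2)+\chi(k_3)=0$. Moving two units from one index to another shows that $\chi$ is linear, so $\chi(k)\propto3k-n$. This gives one relation for $n=2$ and for each $n\ge4$, and none otherwise.
\end{itemize}
Thus $r_n=1,0,2,3$ for $n=0,1,2,3$, which equals $d_n$, and
\begin{equation}
\label{gn}
g_n=d_n-\left\lceil\frac{(n+1)^2}{4}\right\rceil+2\qquad(n\ge4).
\end{equation}

Table~\ref{tab1} lists the first values. There is no non-interacting $0^+$ state below $E=33/2$, where three appear at once. This is well above the range covered in Ref.~\cite{BSB}. For large $n$, we have $d_n\simeq n^4/576$ and $r_n\simeq n^2/4$, so these exactly universal states span almost all of each oscillator shell.

\begin{table}
\caption{Number $d_n$ of symmetric $0^+$ hyperspherical harmonics of degree $2n$, and number $g_n$ of those that vanish at contact.}
\label{tab1}
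\begin{tabular}{c|ccccccccccc}
$n$&0&1&2&3&4&5&6&7&8&9&10\\ \hline
$d_n$&1&0&2&3&5&7&14&16&27&36&49\\
$g_n$&0&0&0&0&0&0&3&2&8&13&20
\end{tabular}
\end{table}

The count also bounds the number of interacting channels from below. Take all symmetric $0^+$ harmonics of degree at most $2n$. Their Efimov component in a cap is, apart from a fixed weight, a polynomial of degree at most $n$ in $\cos^2\sigma$. It is therefore removed by $n+1$ linear conditions. On the remaining smooth functions, the semibounded form of Sec.~\ref{sec4a} equals the free form.

The min-max principle then gives at least $\sum_{i\le n}d_i-O(n)$ channels with $0<s\le2n+7/2$, uniformly in $\theta$. Exactly $\sum_{i\le n}g_i$ of them are non-interacting. At least $S^3/96-O(S^2)$ interacting channels thus have $0<s\le S$. By Eq.~(\ref{sumrule}), the average fraction $\mathcal F$ of them with $c_\nu>c$ obeys
\begin{equation}
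\label{fraction}
\mathcal F\le\frac{48\,s_0}{\pi c\,S^2}\,[1+O(1/S)].
\end{equation}
Strongly non-universal channels can therefore prevail only at low energy. Higher up, almost every interacting channel is quasi-universal or universal, for any fixed threshold $c$.

\subsection{Unnatural Parity: Universal Energies}

We return to Eq.~(\ref{M}). Let $\ell'$ and $k'$ be the angular momentum and radial quantum number of $\vec\rho_3$. Unnatural parity requires $\ell,\ell'\ge1$ and $\ell+\ell'+2k'=L+1+2j$, with $j=0,1,\dots$. Write
\begin{equation}
E=L+11/2-2\eta .
\end{equation}
A block $(\ell,\ell',k')$ of $D-4W$ is then the three-body operator $D-4(-1/2)^\ell T$ at the parameter $\eta+j$.

For any block with parameter at least 1, Eqs.~(\ref{schur}) and (\ref{muvalues}) give
\begin{equation}
\label{stable}
\tfrac{11}{15}D\le D-4W\le\tfrac{17}9D .
\end{equation}
Since $D\to\infty$ as $E\to-\infty$, the condition stated after Eq.~(\ref{form}) holds for every $a_s$. Each unnatural-parity sector thus has a discrete spectrum that is bounded below, without any three-body parameter. All its states have $C_3=0$, in agreement with Eq.~(\ref{selection}).

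From here on, $a_s$ is infinite. Let $E_L$ be the lowest unnatural-parity energy with angular momentum $L$. By Eq.~(\ref{sep}), its exponent is $E_L-1$. Odd $\ell$ contribute positively to $-4W$, and $\mu_\ell(2/3)<1$ for $\ell\ge2$. Hence $M>0$ at $\eta=2/3$, and
\begin{equation}
E_L>L+25/6\qquad(L\ge1).
\end{equation}

Much tighter bounds follow for $1/2<\eta\le2/3$. Blocks with $j\ge1$ are positive by Eq.~(\ref{stable}). The blocks with $j=0$ are labeled by $\ell=1,\dots,L$. Let $A_\ell$ be the $k=0$ component of $A$ in block $\ell$. These components make up the lowest oscillator shell, which $P$ maps into itself. For an amplitude that lies in this shell,
\begin{equation}
\label{upper}
\langle A|M|A\rangle=\sum_\ell(D_0-x_\ell)|A_\ell|^2,\qquad x_\ell=4(-\tfrac12)^\ell t_\ell .
\end{equation}

For a general amplitude, we keep the condition $PA=A$ in the lowest shell and drop it elsewhere, in the spirit of Hall and Post~\cite{hallpost}. Equation~(\ref{QTQ}) shows that $D-4W\ge3D/4$ on the $k\ge1$ part of every block. Completing the square in these components and using Eq.~(\ref{second}) gives
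\begin{gather}
\label{lower}
\langle A|M|A\rangle\ge\sum_\ell(D_0-y_\ell)|A_\ell|^2,\\
y_\ell=x_\ell+\frac{4\eta\alpha\,x_\ell^2}{3(\ell+\frac12)D_0}.\nonumber
\end{gather}

Let $m[x]$ be the restriction of $\mathrm{diag}(x_\ell)$ to the $P$-even part of the lowest shell, which has dimension $\lfloor L/2\rfloor$. Define $m[y]$ likewise. The counting rule of Sec.~\ref{sec2b} now gives a criterion for any $L$. If $m[x]$ has an eigenvalue above $D_0$, then $E_L<E$. If all eigenvalues of $m[y]$ are below $D_0$, then $E_L>E$.

To construct $m$, take $M_L=L$ and write $\xi=\rho_{2x}+i\rho_{2y}$ and $\zeta=\rho_{3x}+i\rho_{3y}$. The lowest shell consists of the functions
\begin{equation}
(\xi\rho_{3z}-\zeta\rho_{2z})\,p(\xi,\zeta)\,e^{-(\rho_2^2+\rho_3^2)/2},
\end{equation}
with $p$ homogeneous of degree $L-1$. The monomial $\xi^{\ell-1}\zeta^{L-\ell}$ belongs to block $\ell$ and has squared norm proportional to $(\ell-1)!\,(L-\ell)!$. The exchange $P$ maps $\xi$ to $\xi'=(\xi+2\sqrt2\zeta)/3$ and $\zeta$ to $\zeta'=(2\sqrt2\xi-\zeta)/3$. It reverses the sign of the prefactor, so $p$ must be odd under $P$.

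For $L=4$, an orthogonal basis is $p_1=\xi\xi'(\xi-\sqrt2\zeta)$ and $p_2=\zeta^3-\zeta'^3$. After normalization,
\begin{align}
m_{11}&=(16x_2+2x_3+3x_4)/21,\nonumber\\
m_{12}&=4\sqrt3\,(x_2+x_3-2x_4)/63,\\
m_{22}&=(98x_1+3x_2+24x_3+64x_4)/189.\nonumber
\end{align}
For $L=5$, the basis $(\sqrt2\xi+\zeta)p_1$ and $\zeta^4-\zeta'^4$ gives
\begin{align}
m_{11}&=(16x_2+12x_3+9x_4+8x_5)/45,\nonumber\\
m_{12}&=4(-x_2+3x_3+6x_4-8x_5)/135,\\
m_{22}&=(200x_1+x_2+12x_3+64x_4+128x_5)/405.\nonumber
\end{align}

Table~\ref{tab2} evaluates the criterion at two values of $\eta$ for each $L$. The entries require only tabulated gamma functions and the alternating series in Eq.~(\ref{tl}). The result is
\begin{align}
8.240<E(4^-)<8.254,\nonumber\\
9.394<E(5^+)<9.404.
\label{numbers}
\end{align}
The lowest exponents are therefore $s=7.247\pm0.007$ and $s=8.399\pm0.005$, where the uncertainties are strict bounds. Both states lie more than one trap quantum below the non-interacting spectrum of their sector. They are interacting states with exactly vanishing three-body contact, and each starts a ladder with spacing $2$.

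\begin{table}
\caption{Quantities entering Eq.~(\ref{numbers}). An upper bound on $E_L$ requires $m_{11}[x]>D_0$. A lower bound requires that the largest eigenvalue $m_{\max}[y]$ be less than $D_0$.}
\label{tab2}
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{$4^-$}&\multicolumn{2}{c}{$5^+$}\\
$\eta$&0.623&0.630&0.548&0.553\\ \hline
$t_1$&0.66149&0.65225&0.77615&0.76748\\
$t_2$&0.50559&0.49728&0.60975&0.60182\\
$t_3$&0.41923&0.41158&0.51583&0.50843\\
$t_4$&0.36306&0.35592&0.45382&0.44684\\
$t_5$&&&0.40909&0.40244\\ \hline
$D_0$&0.37552&0.39396&0.15977&0.17532\\
$m_{11}[x]$&0.37821&&0.16162&\\
$m_{\max}[y]$&&0.39355&&0.17242
\end{tabular}
\end{table}

\subsection{Large Angular Momentum}

Fix a three-boson channel with real exponent $p_j$. Equation~(\ref{cap}) has the exact solution
\begin{equation}
\label{cluster}
f=\sin^{p_j+1/2}\!\sigma\,\cos^{\ell'+1}\!\sigma,\qquad s=p_j+\ell'+3/2 .
\end{equation}
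Multiply $f$ by a smooth cutoff that equals 1 for $\sigma\le\sigma_0/2$ and vanishes near $\sigma_0$. Couple the angular momenta to any allowed $L$, and add the four disjoint caps. The resulting $\phi$ is symmetric, satisfies Eq.~(\ref{BP}), and has $B=0$.

The error $(\mathcal L-s^2)\phi$ is supported in $\sigma\ge\sigma_0/2$, where $\cos^{\ell'}\!\sigma$ is exponentially small. The norm of $\phi$ decreases only as a power of $\ell'$. The function~(\ref{sep}) with $q=0$ therefore obeys
\begin{equation}
\label{quasi}
\|(H-s-1)\Psi\|\le Ce^{-\delta\ell'}\|\Psi\|
\end{equation}
with some $\delta>0$. For unnatural parity, there is consequently an eigenvalue within $Ce^{-\delta\ell'}$ of $s+1$. For natural parity, the same $\kappa$-independent state is stationary over exponentially long times, whatever the value of $\kappa$. The additivity in Eq.~(\ref{cluster}) parallels that of large-spin operators in conformal field theory~\cite{spin}.

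The choice $p_j=s_*$, $\ell=2$, and $\ell'=L-1$ gives the lowest unnatural-parity level. To show this, fix $\eta$ slightly below $\eta_*$, so that $\mu_2(\eta)<4$. All blocks with odd $\ell$, with $\ell\ge4$, or with $j\ge1$ are then positive. By Eq.~(\ref{QTQ}), so is the $k\ge1$ part of the remaining block. Thus $M$ has at most one negative eigenvalue, and at most one multiplet lies below $L+11/2-2\eta$. For large $L$, Eq.~(\ref{quasi}) supplies such a multiplet. Hence
\begin{equation}
\label{yrast}
E_L=L+s_*+\tfrac32+O(e^{-\delta L}),\qquad s_*+\tfrac32\approx4.3233 .
\end{equation}
The values of $E_L-L$ in Eq.~(\ref{numbers}) lie on either side of this limit, each within $0.09$ of it.

\section{Summary and Outlook}
\label{sec5}

This work classified the states of four trapped bosons with zero-range interactions by their dependence on the three-body parameter. For natural parity, the non-universal channels derive from one monotonic function and share a fixed total contact of $s_0/(2\pi)$ per unit of $s$. Together with the exact count of $0^+$ harmonics, this shows that almost all channels at high energy are exactly universal, and that almost all of the rest are quasi-universal. For unnatural parity, all states are universal. The lowest $4^-$ and $5^+$ energies were determined to better than $0.1\,\%$, and they can serve as benchmarks for zero-range extrapolations.

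Two questions remain open. First, we have not excluded that an interacting natural-parity channel has $b=0$ by accident. The $0^+$ states near $E=8.33$ and $11.23$ that Ref.~\cite{BSB} labels universal are neither non-interacting nor covered by the selection rule~(\ref{selection}). In the zero-range limit, they correspond either to such accidents or to nearly flat parts of the curve defined by Eq.~(\ref{quant}). Second, the sum rule is exact for the hyperangular channels, while its transfer to individual trapped levels neglects channel couplings. A calculation of the single function $\theta_L(s^2)$ for $L=0$ would decide the first question and provide the potential curves needed for the second.

\end{document}
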